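\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\tm}{t^{(n)}_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\parskip\smallskipamount

\title[A short proof of cutoff for Bernoulli--Laplace urns]{A short proof of cutoff for generalised Bernoulli--Laplace urn models}
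\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goenka, Hermon, and Schmid proved cutoff for a Bernoulli--Laplace model with $d$ urns and $m$ colours, in which a random permutation of the urns moves one ball from each urn at every step. We give a short, self-contained proof of their theorem, with the same cutoff time and window. It applies one variance identity twice: first to bound the fluctuations of the colour counts, and then to show that swapping two balls at the start has little effect later. The argument treats reversible and nonreversible chains together. It needs only that the motion of a single ball is irreducible, so the hypotheses on the Cheeger constant can be dropped.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the \emph{Bernoulli--Laplace model}, two urns of $n$ balls each repeatedly trade a pair of randomly chosen balls. Diaconis and Shahshahani~\cite{DS} showed that this chain reaches equilibrium abruptly, after $\frac14 n\log n+O(n)$ trades. Goenka, Hermon, and Schmid~\cite{GHS} extended this instance of the \emph{cutoff phenomenon} to a model with many urns and colours, which need not be reversible. The purpose of this paper is to prove their main theorem by elementary means.

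\subsection{The generalised Bernoulli--Laplace model}

Fix integers $d,m\ge2$, write $[d]=\{1,\dots,d\}$, and let $\mu_n$ be a probability measure on the symmetric group $S_d$. There are $dn$ balls of each of $m$ colours, held in $d$ urns of size $mn$. At each ring of a rate $1$ Poisson clock, a uniform ball is drawn from every urn and a permutation $\sigma\sim\mu_n$ is sampled, all independently. The ball drawn from urn $i$ is placed in urn $\sigma(i)$. The \emph{generalised Bernoulli--Laplace chain} records the $d\times m$ \emph{table} that counts the balls of each colour in each urn. Its stationary law is that of the table after a uniformly random deal of the balls.

Let $d_n(t)$ be the total variation distance from this law at time $t$, maximised over initial tables, and let $\tm(\varepsilon)=\inf\{t\ge0:d_n(t)\le\varepsilon\}$. There is \emph{cutoff with a window of size $O(w_n)$} if $w_n=o(\tm(1/4))$ and
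\[
\lim_{\theta\to\infty}\liminf_{n\to\infty}d_n\big(\tm(1/4)-\theta w_n\big)=1,
\qquad
\lim_{\theta\to\infty}\limsup_{n\to\infty}d_n\big(\tm(1/4)+\theta w_n\big)=0.
\]

A drawn ball moves according to the doubly stochastic matrix $U_n(i,j)=\mu_n\{\sigma:\sigma(i)=j\}$. Its \emph{Cheeger constant} and \emph{spectral gap} are
\begin{align*}
\Phi_n&=\min_{0<|A|\le d/2}\ \frac1{|A|}\sum_{i\in A,\,j\notin A}U_n(i,j),\\
\gamma_n&=\min\{1-\Re\lambda: U_nv=\lambda v\text{ for some non-constant }v\in\mathbb{C}^d\}.
\end{align*}
Let $T_n$ be the $(1/\sqrt n)$-mixing time of the \emph{single ball chain}, which jumps on $[d]$ according to $U_n$ at rate $1$.

\begin{theorem}\label{thm:main}
Fix $d,m\ge2$, and suppose that $U_n$ is irreducible for every $n$. Then, for every $\varepsilon\in(0,1)$,
\[
\tm(\varepsilon)=mnT_n+O(n/\gamma_n)
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\tm(\varepsilon)}{mnT_n}=1,
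\]
and there is cutoff with a window of size $O(n/\gamma_n)$. If $\Phi_n=\Omega(1)$, the window is of size $O(n)$.
\end{theorem}

Theorem~1.3 of \cite{GHS} gives this cutoff time and window in two cases: when $\Phi_n=\Omega(1)$, and when $\mu_n$ is symmetric (invariant under $\sigma\mapsto\sigma^{-1}$) and $\Phi_n=\Omega(n^{\alpha-1})$ for some $\alpha>0$. Theorem~\ref{thm:main} contains both. It also covers faster decay of $\Phi_n$, a regime left open in \cite[Section~1.1]{GHS}.

\subsection{Related work}

Scarabotti~\cite{Sca} proved cutoff for many urns when $\sigma$ is a uniform transposition, and Shen~\cite{She} found the limit profile in that case. Both use Fourier analysis.

To our knowledge, the proof in \cite{GHS} is the only earlier one that allows a general sequence $\mu_n$. It first finds the time at which the table comes within $O(\sqrt n)$ of its stationary mean. Mixing from there is deduced from a spectral profile bound, comparisons of Dirichlet forms for restricted, induced and modified chains, and the known relaxation time of the mean-field chain. When $\Phi_n\to0$, a multi-scale deviation estimate and a characterisation of mixing by hitting times are needed as well.

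For fixed transition rules there is also a coupling approach. Barbour, Brightwell, and Luczak~\cite{BBL} prove cutoff for density dependent jump processes by combining concentration, a locally contractive coupling, and a total variation bound for nearby starting states. Goenka and Prodromidis~\cite{GP} combine a local coupling with an Ornstein--Uhlenbeck approximation to obtain the limit profile of the urn chain, for $m=d$ and a fixed $\mu$ satisfying two spectral conditions. Their mixing time estimate for the remaining $\mu$ relies on \cite{GHS}. Finally, the general criterion of Pedrotti and Salez~\cite{PS2} bounds the window given a Poincar\'e inequality for the laws of the chain out of equilibrium, but does not locate the cutoff. None of these results is used below.

\subsection{Proof strategy}

As in \cite{BBL,GHS}, the proof has a concentration step and a local step. Here both come from the variance identity \eqref{eq:var}.

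Applied to linear functions, the identity shows that the entries of the table have variance $O(n)$ at all times, uniformly in $\mu_n$. This gives the lower bound. It also shows that at time $mnT_n$ the table is typically $O(\sqrt n)$ swaps away from the constant table. The calculation is that of \cite[Lemma~4.7]{GHS}, except that we average the squared jumps instead of maximising them, which saves a factor $1/\Phi_n$.

Applied to bounded functions, the identity shows that one swap in the initial state changes the law of the table at time $t$ by $O(1/\sqrt{\Phi_nt})$ in total variation. Hence $O(\sqrt n)$ swaps are forgotten in time $O(n/\Phi_n)$. The point is that swapping the \emph{labels} of two balls commutes with the dynamics. This estimate, Proposition~\ref{pro:swap}, is the main new step, and it replaces Sections~5--9 of \cite{GHS}. It places a condition on the initial state only, so no exit times or auxiliary chains arise.

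Proposition~\ref{pro:swap} is modelled on the semigroup proof of the reverse Poincar\'e inequality \cite[Section~4.7]{BGL}. Label swaps play the part that right-invariant vector fields play on the Heisenberg group in \cite{BBBC,DM}. Routing a swap along a path of urns is the comparison device of \cite{DSC} and \cite[Section~6]{GHS}. Regularisation estimates have been used to prove cutoff for diffusions in \cite{CF,PS1}.

\subsection{Outline of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:label} contain the set-up. The two applications of the variance identity occupy Sections~\ref{sec:conc} and~\ref{sec:swap}, and are combined in Section~\ref{sec:end}. Appendix~\ref{app} proves the facts that we need about the matrix $U_n$.

\subsection{Notation}

We put $N=mn$, assume that $n\ge4(d+2)$, and omit the index $n$ from $\mu,U,\Phi,\gamma$ and $T$. The positive constants $c$ and $C$ depend only on $d$ and $m$, and may differ between occurrences. The norms $\|\cdot\|_p$ and the inner product on $\R^d$ refer to counting measure.

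\section{Preliminaries on Markov chains}\label{sec:prelim}

Let $(X_t)$ jump at rate $1$ according to a transition matrix $P$ on a finite set. Write
\[
P_t=\e^{t(P-I)},\qquad \Gamma g(x)=\sum_yP(x,y)\big(g(y)-g(x)\big)^2 .
\]
Since $\Gamma g=(P-I)(g^2)-2g\,(P-I)g$, the derivative of $s\mapsto P_s[(P_{t-s}f)^2]$ is $P_s\Gamma(P_{t-s}f)$. Integrating gives the classical \emph{variance identity}
\begin{equation}\label{eq:var}
\Var_x f(X_t)=\int_0^t\E_x\big[\Gamma(P_{t-s}f)(X_s)\big]\diff s .
\end{equation}

For the single ball chain, and for $h\in\R^d$, we write
\[
H_t=\e^{t(U-I)},\qquad
\delta(t)=\max_i\frac12\sum_j\Big|H_t(i,j)-\frac1d\Big|,\qquad
D(h)=\sum_{i,j}U(i,j)\big(h(i)-h(j)\big)^2 .
\]
Thus $T=\inf\{t:\delta(t)\le n^{-1/2}\}$. As $U$ is doubly stochastic, $D(h)=2\langle(I-U)h,h\rangle$, and so
\begin{equation}\label{eq:energy}
\frac{\diff}{\diff t}\|H_th\|_2^2=-D(H_th).
\end{equation}
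Call an ordered pair $(i,j)$ of distinct urns an \emph{arc} if $U(i,j)\ge\Phi/d^2$.

\begin{proposition}\label{pro:single}
Let $U$ be irreducible and doubly stochastic, and let $s,t\ge0$. Then
\begin{enumerate}[label=(\alph*)]
\item there is a path of arcs from any urn to any other;
\item $\delta(t+s)\le\sqrt d\,\e^{-c\Phi s}\,\delta(t)$;
\item $\delta(t)\ge\frac12\e^{-\gamma t}$;
\item $c\Phi\le\gamma\le C\Phi$.
\end{enumerate}
\end{proposition}

These facts are known; see \cite[Proposition~2.1 and Lemma~6.1]{GHS}, and \cite{MS} for the last inequality. Appendix~\ref{app} gives complete proofs.

\section{Properties of the labelled chain}\label{sec:label}

Let $B$ be the set of all $dN$ balls, each with its fixed colour. A \emph{configuration} is a map $x\colon B\to[d]$ that puts $N$ balls in every urn. Its table is denoted by $\bar x$, so $\bar x(i,k)$ is the number of balls of colour $k$ in urn $i$. From now on $(X_t)$, $P$ and $\Gamma$ refer to the urn dynamics on configurations, and the chain of Theorem~\ref{thm:main} is $(\bar X_t)$.

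For a permutation $\rho\in\Sym(B)$, write $x\rho=x\circ\rho$. In particular, if $\tau=(a\,b)$ is a transposition, then $x\tau$ is $x$ with the balls $a$ and $b$ swapped. Suppose that drawing the set of balls $S$ and applying $\sigma$ takes $x$ to $y$. Then drawing $\rho^{-1}(S)$ and applying $\sigma$ takes $x\rho$ to $y\rho$. Therefore
\begin{equation}\label{eq:relabel}
\text{if $(X_t)$ is started from $x$, then $(X_t\rho)$ is a copy of the chain started from $x\rho$.}
\end{equation}

This symmetry has two immediate consequences. First, $\Sym(B)$ acts transitively on configurations, so all column sums of $P$ are equal, and the uniform measure $\pi$ is stationary. Second, $f$ is a function of the table if and only if $f(x\rho)=f(x)$ for all $x$ and all colour-preserving $\rho$. Hence $P_tf$ is a function of the table whenever $f$ is.

\section{Concentration of the table}\label{sec:conc}

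For a colour $k$ and $h\in\R^d$, let $F_h(x)=\sum_ih(i)\,\bar x(i,k)$. Equivalently, $F_h(x)$ is the sum of $h(x(a))$ over the $dn$ balls $a$ of colour $k$.

\begin{lemma}\label{lem:moments}
For every configuration $x$ and every $t\ge0$,
\[
\E_xF_h(X_{Nt})=F_{H_th}(x)\qquad\text{and}\qquad \Var_xF_h(X_{Nt})\le dN\|h\|_2^2 .
\]
\end{lemma}

\begin{proof}
In one step, a given ball is drawn with probability $1/N$ and then moves according to $U$. Hence $N(P-I)F_h=F_{(U-I)h}$, which gives $P_{Nt}F_h=F_{H_th}$.

A step with permutation $\sigma$ changes $F_h$ by at most $\sum_i|h(\sigma(i))-h(i)|$. Applying the Cauchy--Schwarz inequality and averaging over $\sigma$, we get $\Gamma F_h\le d\,D(h)$. Now \eqref{eq:var} and \eqref{eq:energy} yield
\[
\Var_xF_h(X_{Nt})\le dN\int_0^tD(H_sh)\diff s=dN\big(\|h\|_2^2-\|H_th\|_2^2\big).\qedhere
\]
\end{proof}

Taking $h=\one_{\{i\}}$, we see that $\bar X_{Nt}(i,k)$ has variance at most $dN$, and mean within $dn\,\delta(t)$ of $n$. Under $\pi$, for $J\subseteq[d]$, the variable $F_{\one_J}$ is hypergeometric with mean $n|J|$, so its variance is at most $n|J|$. Consequently, the distance $R(x)=\sum_{i,k}|\bar x(i,k)-n|$ to the constant table satisfies
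\begin{equation}\label{eq:R}
\E_xR(X_{Nt})\le C\big(\sqrt n+n\,\delta(t)\big),\qquad \E_\pi R\le C\sqrt n .
\end{equation}

\section{The effect of a single swap}\label{sec:swap}

Throughout this section, $f$ is a function of the table with values in $[0,1]$, the time $t>0$ is fixed, and $g_s=P_{t-s}f$ for $0\le s\le t$.

\begin{proposition}\label{pro:swap}
If all entries of $\bar x$ are at least $n/2$, then for every transposition $\tau\in\Sym(B)$,
\[
|P_tf(x)-P_tf(x\tau)|\le\frac{C}{\sqrt{\Phi t}} .
\]
\end{proposition}

To prove this, we divide the right-hand side of \eqref{eq:var} among the balls. For a ball $a$ and a function $g$ on configurations, set
\[
\Gamma_ag(z)=\E\big[(g(Z)-g(z))^2\,\big|\,a\text{ is drawn}\big],
\qquad
I_a(x)=\int_0^t\E_x\big[\Gamma_ag_s(X_s)\big]\diff s,
\]
where $Z$ is the result of one step from $z$. By symmetry, no ball has a large share.

\begin{lemma}\label{lem:share}
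If all entries of $\bar x$ are at least $n/4$, then $I_a(x)\le dm$ for every ball $a$.
\end{lemma}

\begin{proof}
Each ball is drawn with probability $1/N$, and exactly $d$ balls are drawn. Hence $\sum_a\Gamma_ag=dN\,\Gamma g$, and \eqref{eq:var} gives
\[
\sum_{a\in B}I_a(x)=dN\Var_xf(X_t)\le \frac{dmn}4 .
\]
Let $b$ be another ball with the same colour as $a$ and with $x(b)=x(a)$, and let $\tau=(a\,b)$. As $g_s$ is a function of the table, relabelling a step gives $\Gamma_bg_s(z)=\Gamma_ag_s(z\tau)$ for all $z$. As $x\tau=x$, the configurations $X_s\tau$ and $X_s$ have the same law, by \eqref{eq:relabel}. Thus $I_b(x)=I_a(x)$. So at least $n/4$ terms of the above sum equal $I_a(x)$, and the others are non-negative.
\end{proof}

Next we bound the effect of a swap in terms of the $\Gamma_a$. The idea is that a swap does nothing once the two balls lie in the same urn.

\begin{lemma}\label{lem:route}
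Let $z$ be a configuration, and let $W\subseteq B$ contain a ball from every urn of $z$. Then, for every function $g$ and every transposition $\tau=(a\,b)$ with $a,b\in W$,
\[
\big(g(z)-g(z\tau)\big)^2\le\frac{16d^4}{\Phi}\sum_{\rho\in\Sym(W)}\ \sum_{w\in W}\Gamma_wg(z\rho).
\]
\end{lemma}

\begin{proof}
Consider first any configuration $y$, an arc $(i,j)$, and balls $v,w$ with $y(v)=i$ and $y(w)=j$. Put $\kappa=(v\,w)$. Let $Y$ be a step from $y$ conditioned on $v$ being drawn. Then $Y\kappa$ is a step from $y\kappa$ conditioned on $w$ being drawn. With probability $U(i,j)(1-1/N)\ge\Phi/(2d^2)$, the step from $y$ has $\sigma(i)=j$ and does not draw $w$. On this event both balls end in urn $j$, so $Y=Y\kappa$ and
\[
\big(g(y)-g(y\kappa)\big)^2\le2\big(g(Y)-g(y)\big)^2+2\big(g(Y\kappa)-g(y\kappa)\big)^2 .
\]
Taking expectations over this event, we obtain
\begin{equation}\label{eq:arc}
\big(g(y)-g(y\kappa)\big)^2\le\frac{4d^2}{\Phi}\big(\Gamma_vg(y)+\Gamma_wg(y\kappa)\big).
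\end{equation}

We may assume that $z(a)\ne z(b)$, as otherwise $z\tau=z$. By Proposition~\ref{pro:single}(a), there are balls $a=w_0,w_1,\dots,w_\ell=b$ in $W$ whose urns in $z$ are distinct and form a path of arcs. Swap $a$ with $w_1,\dots,w_\ell$ in turn, and then swap $b$ with $w_{\ell-1},\dots,w_1$ in turn. This leads from $z$ to $z\tau$ in $2\ell-1<2d$ swaps, each across an arc, and every configuration on the way is $z\rho$ for some $\rho\in\Sym(W)$. Let $\Sigma$ be the double sum in the statement. By \eqref{eq:arc}, each swap changes $g$ by at most $2d\sqrt{\Sigma/\Phi}$, and the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:swap}]
Write $\tau=(a\,b)$. Let $W$ consist of $a$, $b$, and $d$ independent uniform samples from $B$. For any fixed $z$, this set meets every urn of $z$ with probability at least $d^{-d}$. Averaging Lemma~\ref{lem:route} over $W$ therefore gives, for all $g$ and $z$,
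\begin{equation}\label{eq:avg}
\big(g(z)-g(z\tau)\big)^2\le\frac C\Phi\,\E_W\sum_{\rho\in\Sym(W)}\ \sum_{w\in W}\Gamma_wg(z\rho).
\end{equation}
Note that the law of $W$ does not depend on $z$.

By \eqref{eq:relabel}, we have $P_tf(x)-P_tf(x\tau)=\E_x[g_s(X_s)-g_s(X_s\tau)]$ for every $s\in[0,t]$. Jensen's inequality, followed by \eqref{eq:avg} and \eqref{eq:relabel}, now gives
\begin{align*}
t\,\big(P_tf(x)-P_tf(x\tau)\big)^2
&\le\int_0^t\E_x\big[(g_s(X_s)-g_s(X_s\tau))^2\big]\diff s\\
&\le\frac C\Phi\,\E_W\sum_{\rho\in\Sym(W)}\ \sum_{w\in W}I_w(x\rho).
\end{align*}
Each $\rho$ moves at most $d+2\le n/4$ balls, so all entries of the table of $x\rho$ are at least $n/4$. The double sum has at most $(d+2)!\,(d+2)$ terms, and each is at most $dm$ by Lemma~\ref{lem:share}.
\end{proof}

\section{Concluding arguments}\label{sec:end}

We now bound $d_n$ from both sides in terms of $\delta$. Fix a configuration $o$ whose table has all entries equal to $n$.

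\begin{lemma}\label{lem:upper}
For all $t\ge0$ and $s>0$,
\[
d_n\big(N(t+s)\big)\le C\big(1+\sqrt n\,\delta(t)\big)\Big(\frac1{\sqrt{\Phi s}}+\frac1{\sqrt n}\Big).
\]
\end{lemma}

\begin{proof}
Let $f$ be a function of the table with values in $[0,1]$, and put $u=P_{Ns}f$. We claim that every configuration $y$ satisfies
\begin{equation}\label{eq:lip}
|u(y)-u(o)|\le K\,R(y),\qquad\text{where } K=\frac C{\sqrt{\Phi Ns}}+\frac2n .
\end{equation}
This is clear if $R(y)>n/2$, since $0\le u\le1$. Otherwise, with $e_i$ denoting standard basis vectors, write
\[
\bar y-\bar o=\sum_{i<d,\ k<m}\big(\bar y(i,k)-n\big)\,(e_i-e_d)(e_k-e_m)^{\mathsf T}.
\]
This holds because both sides have zero row and column sums, and they agree outside the last row and column. Adding $\pm(e_i-e_d)(e_k-e_m)^{\mathsf T}$ to a table with positive entries is achieved by one swap of two balls, and changes each entry by at most $1$. So we can pass from $\bar o$ to $\bar y$ in at most $R(y)\le n/2$ swaps, during which all entries stay at least $n/2$. Proposition~\ref{pro:swap} applies to each swap, and \eqref{eq:lip} follows.

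Since $\pi$ is stationary, \eqref{eq:lip} gives, for every $x$,
\[
\big|P_{N(t+s)}f(x)-\E_\pi f\big|=\big|\E_xu(X_{Nt})-\E_\pi u\big|\le K\big(\E_xR(X_{Nt})+\E_\pi R\big).
\]
It remains to insert \eqref{eq:R} and maximise over $f$ and $x$.
\end{proof}

The lower bound uses the standard method of distinguishing statistics \cite[Section~7.3]{LP}.

\begin{lemma}\label{lem:lower}
For all $t\ge0$,
\[
d_n(Nt)\ge\frac{n\,\delta(t)^2}{n\,\delta(t)^2+4d^2m}.
\]
\end{lemma}

\begin{proof}
Choose $i\in[d]$ and $J\subseteq[d]$ with $H_t(i,J)=|J|/d+\delta(t)$. As $H_t$ is doubly stochastic, some $j\ne i$ has $H_t(j,J)\le|J|/d$. Form $x$ from $o$ by exchanging the $n$ balls of colour $1$ in urn $j$ with the $n$ balls of colour $2$ in urn $i$.

Let $p$ and $q$ be the laws of the number of balls of colour $1$ in the urns of $J$, at time $Nt$ from $x$ and under $\pi$ respectively. By Section~\ref{sec:conc}, both have variance at most $d^2N$, and their means differ by
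\[
\Delta=n\big(H_t(i,J)-H_t(j,J)\big)\ge n\,\delta(t).
\]
If $r_0$ is the midpoint of the two means, the Cauchy--Schwarz inequality gives
\begin{align*}
\Delta^2=\Big(\sum_r(p(r)-q(r))(r-r_0)\Big)^2
&\le\sum_r|p(r)-q(r)|\,\sum_r(p(r)+q(r))(r-r_0)^2\\
&\le2\,d_n(Nt)\,\big(2d^2N+\Delta^2/2\big).
\end{align*}
Thus $d_n(Nt)\ge\Delta^2/(\Delta^2+4d^2N)$, and this bound increases with $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\delta$ is continuous, tends to $0$, and has $\delta(0)\ge1/2$. Hence $\delta(T)=n^{-1/2}$, and Proposition~\ref{pro:single}(c) gives $\gamma T\ge\frac12\log n-\log2$. Put $w_n=N/\Phi$. By part (d) of that proposition, $w_n$ is of order $n/\gamma$, and so $w_n=o(NT)$.

Fix $\theta>0$, and let $n$ be large enough that $\theta/\Phi\le T$. By part (b), $n\,\delta(T-\theta/\Phi)^2\ge\e^{2c\theta}/d$. Lemma~\ref{lem:lower} with $t=T-\theta/\Phi$, and Lemma~\ref{lem:upper} with $t=T$ and $s=\theta/\Phi$, now yield
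\[
d_n(NT-\theta w_n)\ge1-C\e^{-2c\theta},
\qquad
d_n(NT+\theta w_n)\le\frac C{\sqrt\theta}+\frac C{\sqrt n}.
\]
Since $d_n$ is non-increasing, it follows that $\tm(\varepsilon)=NT+O(w_n)=(1+o(1))NT$ for every $\varepsilon\in(0,1)$. In particular, replacing $NT$ by $\tm(1/4)$ in the last display changes $\theta$ by a bounded amount. So there is cutoff with a window of size $O(w_n)=O(n/\gamma)$. Finally, $w_n=O(n)$ when $\Phi=\Omega(1)$.
\end{proof}

\begin{remark}
In both cases treated in \cite{GHS}, the order of the window cannot be improved. Indeed, $\delta(T+s)\ge\e^{-2s}\delta(T)$ always holds, because $H_s^{-1}=\e^{s(I-U)}$ has norm at most $\e^{2s}$ on row vectors in $\ell^1$. If $\mu$ is symmetric, then so is $U$, and $\delta(t)\le\frac12\sqrt d\,\e^{-\gamma t}$. Proposition~\ref{pro:single}(c) then gives $\delta(T+s)\ge\e^{-\gamma s}\delta(T)/\sqrt d$. Thus, if $\Phi=\Omega(1)$ or $\mu$ is symmetric, Lemma~\ref{lem:lower} shows that $\liminf_nd_n(NT+\theta w_n)>0$ for every fixed $\theta>0$.
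\end{remark}

\appendix

\section{Estimates for the single ball chain}\label{app}

\begin{proof}[Proof of Proposition~\ref{pro:single}]
Let $V=\{h\in\R^d:\sum_ih(i)=0\}$ and $Q(A)=\sum_{i\in A,\,j\notin A}U(i,j)$. As $U$ is doubly stochastic, both $U$ and $U^{\mathsf T}$ preserve $V$, and $Q(A)=Q([d]\setminus A)$. Irreducibility gives $\Phi>0$.

(a) Every non-empty $A\subsetneq[d]$ has $Q(A)\ge\Phi$. This sum has fewer than $d^2$ terms, so some arc leaves $A$. Hence the set of urns reachable from a given urn is all of $[d]$.

(b) If $h\in V$, then $\max h-\min h\ge\|h\|_2/\sqrt d$. By (a), $h$ changes by at least $\|h\|_2/d^{3/2}$ across some arc, so $D(h)\ge\Phi\|h\|_2^2/d^5$. The matrix $U^{\mathsf T}$ has the same form $D$, so \eqref{eq:energy} for $U^{\mathsf T}$ gives $\|H_s^{\mathsf T}h\|_2\le\e^{-c\Phi s}\|h\|_2$. Therefore $\|H_s^{\mathsf T}h\|_1\le\sqrt d\,\e^{-c\Phi s}\|h\|_1$. Now take $h=H_t(i,\cdot)-1/d$, for which $H_s^{\mathsf T}h=H_{t+s}(i,\cdot)-1/d$.

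(c) Let $Uv=\lambda v$, with $v$ non-constant and $1-\Re\lambda=\gamma$. Irreducibility gives $\lambda\ne1$, so $\sum_jv(j)=0$. If $i$ maximises $|v(i)|$, then
\[
\e^{-\gamma t}|v(i)|=|H_tv(i)|=\Big|\sum_j\big(H_t(i,j)-1/d\big)v(j)\Big|\le2\,\delta(t)\,|v(i)| .
\]

(d) Parts (b) and (c) give $\frac12\e^{-\gamma s}\le\sqrt d\,\e^{-c\Phi s}$ for all $s\ge0$, so $\gamma\ge c\Phi$. For the other inequality, let $L$ be the restriction of $I-U$ to $V$. Its complex eigenvalues have modulus at least $\gamma$, so $\tr L^{-1}\le d/\gamma$. Moreover, $\langle L^{-1}v,v\rangle=\frac12D(L^{-1}v)\ge0$ for all $v\in V$. Computing the trace in an orthonormal basis containing $v/\|v\|_2$ therefore shows that
\[
\frac{\langle L^{-1}v,v\rangle}{\|v\|_2^2}\le\tr L^{-1}\le\frac d\gamma\qquad\text{for all }v\in V\setminus\{0\}.
\]
Let $A$ attain the minimum that defines $\Phi$, and take $v=(I-U)\one_A=L(\one_A-|A|/d)$. Then $\langle L^{-1}v,v\rangle=Q(A)$ and $\|v\|_2\le\|v\|_1=2Q(A)$. Hence $\gamma\le4d\,Q(A)\le2d^2\Phi$.
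\end{proof}

\end{document}
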